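\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title{Minimal order of negative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many nonlocal variables a negative flow needs. For any Drinfeld--Sokolov equation this number is the dimension of an orbit defined by the poles of the Lax matrix. Its minimum over all nonlocal symmetries, apart from the higher and Virasoro ones, is read off the Dynkin diagram. The minimum is $2n-2$ for the Gelfand--Dickey equations with an operator of order $n$, four for the Boussinesq equation and the DS-III system, and two for the Sawada--Kotera and Kaup--Kupershmidt equations. In these examples all symmetries of minimal order are listed.
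\end{abstract}

\section{Introduction}

Along with its higher symmetries, an integrable evolution equation usually has negative symmetries. They contain nonlocal variables, which obey a system of ODEs in $x$, and the order of this system measures how complicated the symmetry is. For the Korteweg--de Vries equation (KdV) $u_t=u_{xxx}-6uu_x$, the eigenvalue problem for the recursion operator gives
\[
 u_z=g_x,\qquad g_{xxx}-4(u-\alpha)g_x-2u_xg=0.
\]
A first integral lowers the order from three to two and leads to the associated Camassa--Holm equation \cite{Schiff,Hone}. Order one would include hyperbolic symmetries of sine-Gordon type, which KdV does not have \cite{MS}.

Adler \cite{A1} extended this reduction to Lax operators of higher order by means of squared eigenfunctions; see also \cite{LJ}. He lowered the order from 8 to 4 for the Boussinesq equation and from 10 to 6 for the Drinfeld--Sokolov system DS-III. He also found degenerate symmetries of order 2 for the Sawada--Kotera (SK) and Kaup--Kupershmidt (KK) equations. The later papers \cite{A2,Kol} study consistency and lattice constructions of negative flows for scalar equations of KdV type. These works give upper bounds. They leave open whether another choice of variables, or another nonlocal symmetry altogether, has a lower order.

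We answer this question for every equation of the Drinfeld--Sokolov hierarchies \cite{DS}, with any affine algebra and any marked vertex. No Lax representation or recursion relation is assumed for the symmetry, and the equations for its $m$ nonlocal variables are arbitrary analytic ones. We prove that $m$ is at least the dimension of an orbit attached to the symmetry, and that this bound is attained for every orbit. The main result is the following consequence. If the symmetry is not a combination of higher and Virasoro symmetries, then
\begin{equation}\label{d}
 m\ge d=1+\#\{\beta>0:\ (\beta,\beta_0)\ne0\},
\end{equation}
and this bound is sharp. Here $\beta_0$ is the marked simple root, and $\beta$ runs over the positive roots of the diagram with the marked vertex deleted. For the equations considered in \cite{A1} the answer is as follows.
\begin{center}
\begin{tabular}{lccl}
equation & order in \cite{A1} & $d$ & all symmetries of order $d$\\ \hline
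Boussinesq & 4 & 4 & the flows from \cite{A1}\\
SK, KK & 2 & 2 & the degenerate flows from \cite{A1}\\
DS-III & 6 & 4 & the flows (\ref{DS3z})
\end{tabular}
\end{center}
The last column is understood up to higher and Virasoro symmetries.

The flows that occur are of known kinds: squared eigenfunction symmetries \cite{Oevel}, loop algebra symmetries \cite{GH} and Virasoro symmetries \cite{OS,HMS,Wu}. Our contribution is the lower bound and the description of the cases of equality. The proof uses the view of the jet space as a homogeneous space of a loop group \cite{FF,BF} and the description of derivations of loop algebras \cite{BM}. The idea of studying nonlocal variables through a Lie algebra acting on them goes back to Wahlquist and Estabrook and was developed in \cite{Igonin}.

Section \ref{s:DS} introduces the equations and constructs the symmetries attached to orbits. Section \ref{s:order} proves the bounds, and section \ref{s:ex} contains the examples.

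\section{Drinfeld--Sokolov equations}\label{s:DS}

\subsection{Lax representations and the dressing series}

We recall the facts that we need from \cite[Ch.~8, 14]{Kac} and \cite{DS}. Let $\fL$ be an affine Kac--Moody algebra without its centre and derivation. Denote the Chevalley generators by $e_i,f_i$ and the simple roots by $\beta_i$, $i=0,\dots,r$. The marked vertex is arbitrary and is given the number $0$. Then
\[
 \fL=\bigoplus_{j\in\mathbb Z}\fg^j\lambda^j,\qquad e_0\in\fg^1\lambda,\qquad f_0\in\fg^{-1}\lambda^{-1},
\]
where $\fg=\bigoplus_{j\bmod N}\fg^j$ is a cyclic grading of a simple complex Lie algebra, which we realize by matrices. The other $e_i,f_i$ generate the semisimple algebra $\fg^0$. The $\fg^0$-module $\fg^{-1}\lambda^{-1}$ is irreducible and nontrivial, with highest vector $f_0$.

Put $\mu=\lambda^N$. For a vector space $Q$, let $\fL(Q)$ consist of Laurent series in $\lambda^{-1}$ whose coefficient at $\lambda^j$ lies in $Q\otimes\fg^j$. We write $\xi=\xi_++\xi_-$, where $\xi_+$ is polynomial in $\lambda$ and $\xi_-$ contains the negative powers. The subalgebra $\fL_+$ of polynomials is generated by $e_0,\dots,e_r,f_1,\dots,f_r$.

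The word \emph{degree} refers to the principal grading $\fL=\bigoplus\fL_j$, with $\deg e_i=-\deg f_i=1$. The degree operator is $\kappa\lambda\partial_\lambda+\ad\rho$ for some $\kappa>0$ and $\rho\in\fg^0$. There are no proper nonzero graded ideals in $\fL$. A statement holds \emph{for low $\xi$} if it holds for all homogeneous $\xi$ of sufficiently negative degree.

Let $\Lambda=e_0+\dots+e_r$ and $p=\ad\Lambda$. At $\lambda=1$ the element $\Lambda$ is regular semisimple. We have $\fL=\fa\oplus\fa^\perp$, where $\fa=\ker p$ is abelian and $\fa^\perp=\operatorname{im}p$. The map $p:\fa^\perp_j\to\fa^\perp_{j+1}$ is bijective, and $\dim\fa^\perp_j=r$.

Let $\mathfrak b\supset\fn$ be the lower Borel subalgebra of $\fg^0$ and its nilradical. Choose a basis $v_1,\dots,v_r$ of a graded complement to $[\Lambda,\fn]$ in $\mathfrak b$. Then $\deg v_i=-\epsilon_i$, where $\epsilon_i$ are the exponents of $\fg^0$. Put
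\[
 U=\Lambda+u^1v_1+\dots+u^rv_r,
\]
and let $\cA$ be the ring of differential polynomials in the $u^i$, with $D=\partial_x$. Any operator $D-\Lambda-q$ with $q\in\mathfrak b$ is brought to the form $D-U$ by a unique gauge transformation from $\exp\fn$, which is a differential polynomial in $q$.

There is a unique $S_0\in\exp\fa^\perp_{<0}(\cA)$ such that $S_{0,x}=US_0-S_0(\Lambda+H)$ with $H\in\fa_{<0}(\cA)$. Fix a nonzero $a\in\fa_k$ with $k\ge2$. The corresponding Drinfeld--Sokolov equation is
\begin{equation}\label{eq}
 U_t=W_x+[W,U],\qquad W=(S_0aS_0^{-1})_++\theta,
\end{equation}
where $\theta\in\cA\otimes\fn$ is chosen to preserve the form of $U$. Moreover, $S_{0,t}=WS_0-S_0(a+H')$ with $H'\in\fa_{<0}(\cA)$ and $H_t=H'_x$.

We introduce the \emph{potentials} as the components of a series $\chi\in\fa_{<0}$ with $\chi_x=H$ and $\chi_t=H'$, and put $\cB=\cA[\chi]$. The dressing series $S=S_0e^\chi$ satisfies
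\begin{equation}\label{S}
 S_x=US-S\Lambda,\qquad S_t=WS-Sa.
\end{equation}
Give $D^ju^i$ the weight $\epsilon_i+j+1$, and give the weight $j$ to the components of $\chi$ of degree $-j$. Then the coefficients of $\log S$ in degree $-j$ have weight $j$. The next statement is a version of the results of \cite{FF,BF}.

\begin{proposition}\label{pr:action}
For each $\xi\in\fL$ there are a unique derivation $\hat\xi$ of $\cB$ and a unique $M_\xi\in\cB\otimes\fL_+$ such that
\[
 \hat\xi(S)=S\xi-M_\xi S.
\]
The map $\xi\mapsto\hat\xi$ preserves commutators, $D=-\hat\Lambda$ and $\partial_t=-\hat a$. For low $\xi$ we have $M_\xi=0$, and any given element of $\cB$ is annihilated by $\hat\xi$ for low $\xi$.
\end{proposition}

\begin{proof}
Write $S=\Gamma T$ with $\Gamma\in\exp\fn$ and $T=1+O(\lambda^{-1})$. Let $\cB'$ be the ring generated by the coefficients of $\log T$. By (\ref{S}), $T_x=U'T-T\Lambda$, where $U'=\Gamma^{-1}U\Gamma-\Gamma^{-1}\Gamma_x$ is polynomial in $\lambda$. Hence $U'=(T\Lambda T^{-1})_+$, so $\cB'$ is closed under $D$ and contains the coefficients of $U'$. By gauge fixing it contains those of $\Gamma$ and $U$, and therefore those of $S_0$ and $e^\chi=S_0^{-1}\Gamma T$. Thus $\cB'=\cB$. Both systems of generators have $\dim\fa_{-j}+\#\{i:\epsilon_i<j\}$ elements of weight $j$, so the coefficients of $\log T$ are free generators.

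We may therefore define $\hat\xi(T)=(T\xi T^{-1})_-T$, and this derivation has the required property. If a derivation $\Delta$ makes $\Delta(S)S^{-1}$ polynomial, then $\Delta(T)T^{-1}$ is both polynomial and $O(\lambda^{-1})$, so $\Delta=0$. This proves uniqueness, which in turn gives the commutators and the formulas for $D$ and $\partial_t$. Finally, $\hat\xi$ raises weights by $\deg\xi$, and the coefficients of $M_\xi$ in degree $j$ have weight $\deg\xi-j$. This proves the last assertions.
\end{proof}

By linearity, $\hat\xi$ and $M_\xi$ are also defined for series $\xi$ with coefficients in any ring containing $\cB$. Denote by $\fP$ the set of series $\xi=S^{-1}MS$ with polynomial $M$. For such a series, $\hat\xi=0$ and $M_\xi=M$.

Suppose that a derivation $\Delta$ coincides with $\hat\eta$ on $\cB$, where $\eta\in\fL$, and put $\cL=\Delta+\ad\eta$. The definition of $\hat\eta$ gives
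\begin{equation}\label{Lid}
 \cL(S^{-1}ZS)=S^{-1}\bigl(\Delta(Z)+[M_\eta,Z]\bigr)S,\qquad
 \cL(S^{-1}S_\lambda)=\eta_\lambda-S^{-1}(M_\eta)_\lambda S.
\end{equation}
In particular, $\cL$ preserves $\fP$. Two operators of this form are $\nabla_x=D-p$ and $\nabla_t=\partial_t-\ad a$, for which $M_\eta=-U$ and $M_\eta=-W$.

\subsection{Nonlocal symmetries and orbits}

Let $\cF$ be the field of germs, at some point, of meromorphic functions of $x,t,y^1,\dots,y^m$ and of finitely many generators of $\cB$. A \emph{covering with $m$ nonlocal variables} \cite{KV} is a system
\[
 y^i_x=F^i,\quad y^i_t=G^i,\qquad F^i,G^i\in\cF,
\]
which extends $D$ and $\partial_t$ to commuting vector fields. We do not count $x$, $t$ and the potentials, which only strengthens the lower bounds. A function annihilated by $D$ and $\partial_t$ is called a \emph{constant}.

A \emph{symmetry} is a solution $u_z\in\cF^r$ of the linearization of (\ref{eq}); in \cite{KV} it is called a shadow. Equivalently, it is a derivation $\partial_z:\cA\to\cF$ commuting with $D$ and $\partial_t$.

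A \emph{Lax pair} of a symmetry consists of $V\in\fL(\cF)$ and a scalar $\nu\in\lambda\cF((\mu^{-1}))$. Both must be expansions of rational functions of $\lambda$, the coefficients of $\nu$ must be constants, and
\begin{equation}\label{Lax}
 U_z+\nu U_\lambda=V_x+[V,U],\qquad W_z+\nu W_\lambda=V_t+[V,W].
\end{equation}
To such a pair we attach the $\cF$-linear map
\begin{equation}\label{K}
 \cK(M)=\bigl([M,V]+\nu M_\lambda\bigr)_-,\qquad M\in\cF\otimes\fL_+.
\end{equation}
It depends on $V$ only through $V_-$. The negative part of (\ref{Lax}) reads
\begin{equation}\label{poles}
 (V_-)_x=\cK(U),\qquad (V_-)_t=\cK(W).
\end{equation}
The negative flows of \cite{A1} have $\nu=0$. In the basic case $V_-=Y/(\lambda-\alpha)$ and $Y_x=[U(\alpha),Y]$.

Let us recover a symmetry from a solution of (\ref{poles}). The equations
\begin{equation}\label{beq}
 \nabla_xb=-\nu\Lambda_\lambda,\qquad \nabla_tb=-\nu a_\lambda
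\end{equation}
have the general solution
\begin{equation}\label{b}
 b=b_0-\frac{\nu}{\kappa\lambda}(x\Lambda+kta-\rho),
\end{equation}
where $b_0$ is a series in $\fa$ with constant coefficients. This follows from $\kappa\lambda a_\lambda=ka-[\rho,a]$, the same identity for $\Lambda$, and the injectivity of $\nabla_x$ on series in $\fa^\perp$. Put
\begin{equation}\label{Theta}
 \Theta=S^{-1}V_-S-\nu S^{-1}S_\lambda+b.
\end{equation}
By (\ref{Lid}), (\ref{poles}) and (\ref{beq}), both $\nabla_x\Theta$ and $\nabla_t\Theta$ lie in $\fP$. Hence $[\partial_t,\hat\Theta]=\widehat{\nabla_t\Theta}=0$, and likewise for $D$. So $\partial_z=\hat\Theta$ is a symmetry. Applying $\partial_z$ to (\ref{S}) gives
\begin{equation}\label{Sz}
 \nabla_x(S^{-1}S_z)=S^{-1}U_zS,\qquad \nabla_t(S^{-1}S_z)=S^{-1}W_zS.
\end{equation}
Together with (\ref{Lid}) and (\ref{beq}), this shows that
\begin{equation}\label{V}
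 V=(S_z+\nu S_\lambda-Sb)S^{-1}
\end{equation}
satisfies (\ref{Lax}). Here $V=V_--M_\Theta$. If $\nu=0$ and $b=0$, then $V$ has negative degree, so that $V-V_-\in\cF\otimes\fn$.

Now fix $\nu$ with complex coefficients and a nonzero polynomial $P(\mu)$ such that $P\nu$ is polynomial. The series $V_-$ with polynomial $PV_-$ form a finite-dimensional space. The vector fields $V_-\mapsto\cK(M)$, $M\in\fL_+$, on this space form a Lie algebra, since they are infinitesimal gauge transformations of $\nu\partial_\lambda-V$ modulo polynomials. Equations (\ref{poles}) are tangent to its orbits and are compatible by (\ref{eq}). We take local coordinates on an orbit as nonlocal variables and obtain the following statement.

\begin{proposition}\label{pr:orbit}
Each orbit defines a covering with exactly $m=\rank\cK$ nonlocal variables. Formula (\ref{Theta}) gives a symmetry in this covering which has a Lax pair with the given $V_-$ and $\nu$.
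\end{proposition}

We call a symmetry \emph{elementary} if it has a Lax pair with polynomial $V$ and $\nu$. For $V_-=0$ and polynomial $\nu$, formula (\ref{Theta}) gives linear combinations of the flows of the hierarchy, which come from $b_0$, and of the Virasoro symmetries \cite{OS,HMS,Wu}, which come from $\nu$. Proposition \ref{pr:rank} below shows that there are no other elementary symmetries.

\section{The number of nonlocal variables}\label{s:order}

We fix an arbitrary symmetry in a covering with $m$ nonlocal variables. Sections \ref{s:lift}--\ref{s:count} prove that it has a Lax pair and that $m\ge\rank\cK$.

\subsection{Lifting the loop algebra}\label{s:lift}

Extend $\partial_z$ to $\cB$ by $\chi_z=\pi$. The components of $\pi$ are new variables, subject to the compatible equations $\pi_x=H_z$ and $\pi_t=H'_z$. Put $\tilde\cF=\cF[\pi]$. From now on
\[
 \Theta=S^{-1}S_z=e^{-\ad\chi}(S_0^{-1}S_{0,z})+\pi.
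\]
This series has negative degree and satisfies (\ref{Sz}), and $\Theta-\pi\in\fL(\cF)$.

For $\xi\in\fa^\perp$ we extend $\hat\xi$ to a vector field $\tilde\xi$ on $\tilde\cF$, linear in $\xi$. We put $\tilde\xi(x)=\tilde\xi(t)=0$ and
\[
 \tilde\xi(y)=0\ \text{ for low }\xi,\qquad \widetilde{p\xi}(y)=\tilde\xi(y_x)-D\tilde\xi(y).
\]
This rule is applied first to all $y=y^i$ together, and then to each component $y$ of $\pi$. It is consistent because $y_x$ involves finitely many variables. Any given function is annihilated by $\tilde\xi$ for low $\xi$. Also, $\tilde\xi$ maps $\cF$ and the components of $\pi$ into $\cF$.

These vector fields satisfy
\begin{equation}\label{comm}
 [D,\tilde\xi]=-\widetilde{[\Lambda,\xi]},\qquad [\partial_t,\tilde\xi]=-\widetilde{[a,\xi]}.
\end{equation}
The first relation holds by construction. For the second, let $Z_\xi$ be the difference of the two sides. Then $Z_{p\xi}=-[D,Z_\xi]$, and $Z_\xi$ vanishes on $\cB$, $x$ and $t$. For low $\xi$ it also vanishes on all $y^i$, and hence on $\cF$. By the recursion, it vanishes on $\cF$ for all $\xi$. Then $Z_{p\xi}(\pi)=-DZ_\xi(\pi)$, and each component of $Z_\xi(\pi)$ is zero for low $\xi$. So $Z_\xi=0$.

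Let $\cC\subset\tilde\cF$ be the ring of functions annihilated by all $\tilde\xi$. By (\ref{comm}) it is closed under $D$ and $\partial_t$. Moreover,
\begin{equation}\label{C}
 Dg\in\cC\quad\Rightarrow\quad g\in\cC,
\end{equation}
because in this case $\widetilde{p\xi}(g)=-D\tilde\xi(g)$, and $\tilde\xi(g)=0$ for low $\xi$. In particular, $\cC$ contains $x$, $t$ and all constants.

The operator $p^{-k}\ad a$ preserves each $\fa^\perp_j$ and commutes with $p$. It is diagonalizable, as one sees by setting $\lambda=1$. So $\fa^\perp=\bigoplus_\omega\fa^\perp(\omega)$, where $\ad a=\omega p^k$ on $\fa^\perp(\omega)$. Put
\[
 \fm=[a,\fL]=\bigoplus_{\omega\ne0}\fa^\perp(\omega).
\]
The subalgebra generated by $\fm$ is normalized by $\ker\ad a$. It is therefore a nonzero graded ideal, and equals $\fL$. This has a consequence that we use several times: for series $Z$ and $\nu$ with coefficients in any vector space,
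\begin{equation}\label{zero}
 [\xi,Z]+\nu\xi_\lambda=0\ \text{ for low }\xi\in\fm\quad\Rightarrow\quad \nu=0,\ Z=0.
\end{equation}
Indeed, comparing $\xi$ with $\mu^{-1}\xi$ gives $\nu=0$. Then $Z$ commutes with $\fm$, hence with $\fL$ and with $\fg$.

\subsection{The derivation defined by a symmetry}

Put $\cL_\xi=\tilde\xi+\ad\xi$, and $c(\xi)=\cL_\xi\Theta$ for low $\xi\in\fm$. By (\ref{comm}), $[\nabla_x,\cL_\xi]=-\cL_{p\xi}$ and $[\nabla_t,\cL_\xi]=-\cL_{[a,\xi]}$. By (\ref{Lid}), for low $\xi$ the operator $\cL_\xi$ annihilates the right-hand sides of (\ref{Sz}). Therefore, for low $\xi\in\fm$,
\begin{equation}\label{crec}
 c(p\xi)=(p-D)c(\xi),\qquad c([a,\xi])=[a,c(\xi)]-\partial_tc(\xi).
\end{equation}

\emph{Step 1: $c(\xi)\in\fL(\cC)$.} The $\fa$-component of $c(\xi)$ is obtained by applying $(-D)^l$ to that of $c(p^{-l}\xi)$. Any fixed homogeneous term of the latter is zero for large $l$, so this component vanishes.

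Let $\xi\in\fa^\perp(\omega)$ with $\omega\ne0$, and let $c'$ be the component of $c(\xi)$ in $\fa^\perp(\omega')$. Since $[a,\xi]=\omega p^k\xi$, relations (\ref{crec}) give
\[
 \omega(p-D)^kc'=(\omega'p^k-\partial_t)c'.
\]
If $\omega'\ne\omega$, the term of highest degree shows that $c'=0$. If $\omega'=\omega$, the homogeneous terms of $c'$ satisfy
\[
 k\omega p^{k-1}Dc'_j=\partial_tc'_{j+k-1}+\omega\sum_{l=2}^k\binom kl p^{k-l}(-D)^lc'_{j+l-1}.
\]
As $k\ge2$, the right-hand side contains only terms $c'_i$ with $i>j$. Descending induction and (\ref{C}) prove the claim.

It follows that $[\xi,\Theta]=c(\xi)-\tilde\xi(\Theta)$ has coefficients in the vector space $\cF+\cC$. Applying (\ref{zero}) modulo this space, we get
\begin{equation}\label{FC}
 \Theta\in\fL(\cF+\cC).
\end{equation}

\emph{Step 2: $c$ extends to a derivation on $\fL$.} Let $\tilde\fL$ be the Lie algebra generated by all $\cL_\xi$ with $\xi\in\fm$. Its elements have the form $\cL=\Delta+\ad\eta$, where the vector field $\Delta$ preserves $\cF$, annihilates $\cC$ and equals $\hat\eta$ on $\cB$. Every $\eta\in\fL$ occurs, because $\fm$ generates $\fL$.

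All these operators, as well as $\nabla_x$, preserve $\fP$ and $\fL(\cC)$. These two spaces intersect trivially. Indeed, if $Z$ lies in both, then $[\xi,Z]=\cL_\xi Z\in\fP$ for $\xi\in\fm$. But $\fP$ has no nonzero elements of very negative degree, so $Z=0$ by (\ref{zero}).

By Step 1, $\cL_\xi\Theta\in\fL(\cC)\oplus\fP$ for low $\xi\in\fm$. The same holds for all $\xi\in\fm$, since $\cL_{p\xi}=-[\nabla_x,\cL_\xi]$ and $\nabla_x\Theta\in\fP$. It then holds for all $\cL\in\tilde\fL$. Denote by $c(\cL)$ the component of $\cL\Theta$ in $\fL(\cC)$. We have
\begin{equation}\label{cocycle}
 c([\cL_1,\cL_2])=[\eta_1,c(\cL_2)]-[\eta_2,c(\cL_1)].
\end{equation}

Suppose that $\eta=0$, so that $\cL=\Delta$. For low $\xi\in\fm$, the field $\tilde\xi$ annihilates all $y^i$ and all $\Delta(y^i)$. Hence $[\tilde\xi,\Delta]$ vanishes on $\cF$ and on $\cC$, and by (\ref{FC}) it annihilates $\Theta$. Now (\ref{cocycle}) gives $[\xi,c(\Delta)]=0$, and $c(\Delta)=0$ by (\ref{zero}). Thus $c(\cL)$ depends only on $\eta$, and $c:\fL\to\fL(\cC)$ is a derivation.

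\emph{Step 3: the form of $c$.} This is the standard argument for loop algebras, cf.\ \cite{BM}. The map $c^*(\xi)=c(\mu\xi)-\mu c(\xi)$ satisfies $c^*([\xi,\eta])=[c^*(\xi),\eta]$. Since $\fL=[\fL,\fL]$, it commutes with $\mu$. So it extends $\lambda$-linearly to $\fg[\lambda,\lambda^{-1}]=\bigoplus_{j=0}^{N-1}\lambda^j\fL$. By Schur's lemma it is multiplication by a series in $\mu^{-1}$, which we write as $-\mu_\lambda\nu$.

The derivation $c+\nu\partial_\lambda$ commutes with $\mu$. Its $\lambda$-linear extension is inner, by Whitehead's lemma for $\fg$. Thus
\begin{equation}\label{cform}
 c(\xi)=[\xi,b]-\nu\xi_\lambda,\qquad \nu\in\lambda\cC((\mu^{-1})),\quad b\in\fL(\cC).
\end{equation}
Here any component of $b$ outside $\fL(\cC)$ would commute with $\fL$, so there is none.

Substituting (\ref{cform}) into the second relation (\ref{crec}) gives $[\xi,\nabla_tb+\nu a_\lambda]-\nu_t\xi_\lambda=0$, and the first relation gives the same identity for $x$. By (\ref{zero}), $\nu$ has constant coefficients and $b$ satisfies (\ref{beq}). Finally, for low $\xi\in\fm$,
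\[
 [\xi,\Theta-b]+\nu\xi_\lambda=-\tilde\xi(\Theta)\in\fL(\cF).
\]
Applying (\ref{zero}) modulo $\cF$ shows that $\nu$ and $\Theta-b$ have coefficients in $\cF$.

\subsection{Counting the variables}\label{s:count}

Define $V$ by (\ref{V}), that is, $S^{-1}VS=\Theta-b+\nu S^{-1}S_\lambda$. Then $V\in\fL(\cF)$, and (\ref{Lax}) holds as an identity of formal series. We define $\cK$ by (\ref{K}).

Apply $\cL=\Delta+\ad\eta\in\tilde\fL$ to $S^{-1}VS$. By (\ref{Lid}) and (\ref{cform}), the terms $[\eta,b]$ and $\nu\eta_\lambda$ cancel. What remains says that $\Delta(V)+[M_\eta,V]+\nu(M_\eta)_\lambda$ is polynomial, that is,
\begin{equation}\label{key}
 \Delta(V_-)=-\cK(M_\eta).
\end{equation}
This identity extends to $\cF$-linear combinations of the pairs $(\Delta,\eta)$.

Fix $M\in\cF\otimes\fL_+$ and $s\ge1$. The first $s$ coefficients of $V_-$ involve finitely many generators of $\cB$. Let $\eta$ be the series $S^{-1}MS\in\fP$ with all terms of sufficiently negative degree removed. Then $M_\eta=M$, and $\hat\eta$ annihilates these generators. The corresponding $\Delta$ also annihilates $x$ and $t$, so (\ref{key}) becomes
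\[
 \cK(M)=-\sum_{i=1}^m\Delta(y^i)\,\frac{\partial V_-}{\partial y^i}+O(\lambda^{-s-1}).
\]
Every truncation of $\cK$ therefore has rank at most $m$, and so does $\cK$.

Rationality now follows as in Kronecker's criterion. Let $M_j$ be finitely many generators of $\fL_+$ over $\mathbb C[\mu]$. Since the rank is finite, there is a nonzero $P\in\cF[\mu]$ with $\cK(PM_j)=\cK(\mu PM_j)=0$ for all $j$. Comparing these two equalities shows that $\mu_\lambda\nu PM_j$ is polynomial, so $\nu$ is rational. Then all $[M_j,V]$ are rational. The $M_j$ span $\fg$ over $\mathbb C(\lambda)$, so $V$ is rational.

Let $P\in\cF[\mu]$ now be the monic polynomial of least degree for which $PV$ and $P\nu$ are polynomial. By (\ref{Lax}), $P_x$ and $P_t$ also clear the denominators of $V$ and $\nu$, so they vanish. The poles are thus constant.

It remains to check uniqueness. Let $(V,\nu)$ be a Lax pair of the zero symmetry. Then $b=\nu S^{-1}S_\lambda-S^{-1}VS$ satisfies (\ref{beq}), and $b\in\fL(\cC)$ by (\ref{b}). Since $V$ is rational, $\tilde\xi(V)=0$ for low $\xi$. Applying $\cL_\xi$ to $b$ gives $[\xi,b]=\nu\xi_\lambda$, whence $\nu=0$, $b=0$ and $V=0$. We have proved the following statement.

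\begin{proposition}\label{pr:rank}
A symmetry of (\ref{eq}) in a covering with $m$ nonlocal variables has a unique Lax pair. Its poles are constant, the symmetry is given by (\ref{Theta}), and
\[
 m\ge\rank\cK.
\]
\end{proposition}

In view of Propositions \ref{pr:orbit} and \ref{pr:rank}, we call $\rank\cK$ the \emph{order} of the symmetry. Adding an elementary symmetry does not change the order. Two symmetries with the same $V_-$ and $\nu_-$ differ by an elementary one.

\subsection{The minimal order}

It remains to minimize the rank, which is a problem of linear algebra. Write $\cK(M)=(\cD M)_-$ with $\cD=\nu\partial_\lambda-\ad V$. Let $\cD_j$ be the part of $\cD$ that shifts the powers of $\lambda$ by $j$.

\begin{proposition}\label{pr:min}
Every non-elementary symmetry of (\ref{eq}) needs at least $d$ nonlocal variables, where $d=\dim[\fg^0,f_0]$ is the number (\ref{d}). This bound is attained. Moreover, $d\ge r+1$.
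\end{proposition}

\begin{proof}
First, $\cK(E)\ne0$ for one of the generators $E=e_0,\dots,e_r,f_1,\dots,f_r$ of $\fL_+$. Otherwise each $\cD_j$ with $j\le-2$ annihilates all these generators, and so is zero. Also $\cD_{-1}$ annihilates $\fg^0$. The coefficient of $V$ at $\lambda^{-1}$ is then $\fg^0$-invariant, so it vanishes. Thus $V$ and $\nu$ would be polynomial.

The operator $\ad E$ is nilpotent, and $\exp(s\ad E)$ preserves $\fL_+$. Conjugation by it replaces $\cD$ with
\[
 \cD-\sum_{l\ge1}\frac{s^l}{l!}\ad\bigl((\ad E)^{l-1}\cD E\bigr)
\]
and does not change the rank. Let $Z$ be the last of the elements $(\ad E)^{l-1}\cD E$ that is not polynomial. Taking the leading coefficient in $s$ shows that the map $M\mapsto[M,Z]_-$ has rank at most $\rank\cK$. The rank again cannot increase if we replace $Z$ with the homogeneous term of highest degree in $Z_-$.

If some $[e_i,Z]$ is not polynomial, we repeat this step with $\cD=\ad Z$ and $E=e_i$. The degree of $Z$ grows and remains negative, so the process stops. We end with $Z=Z_-\ne0$ such that all $[e_i,Z]$ are polynomial.

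The invariant form of $\fL$ identifies such $Z$ with linear functionals on $\mathfrak u=\bigoplus_{j\ge1}\fg^j\lambda^j$ that vanish on all $[e_i,\mathfrak u]$. The space $\mathfrak u$ is spanned by the commutators of the $e_i$ that contain $e_0$. Hence $\mathfrak u=\mathbb Ce_0+\sum_i[e_i,\mathfrak u]$, and $Z$ is proportional to $f_0$. The image of $M\mapsto[M,f_0]_-$ is $[\fg^0,f_0]$, which proves the bound. It is attained on the orbit of $V_-=f_0$ with $\nu=0$, by Proposition \ref{pr:orbit}.

Since $f_0$ is a highest vector of weight $-\beta_0\ne0$, the dimension of $[\fg^0,f_0]$ is given by (\ref{d}). In each connected component of the diagram of $\fg^0$, choose a vertex adjacent to the marked one. The sums of simple roots along the paths that start at the chosen vertices give at least $r$ roots not orthogonal to $\beta_0$. So $d\ge r+1$.
\end{proof}

\begin{remark}
A hyperbolic system $u_{xz}=F(u_z,u,u_x,\dots)$ compatible with (\ref{eq}) defines a covering with only $r$ variables $y=u_z$. Therefore no equation (\ref{eq}) has a non-elementary hyperbolic symmetry.
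\end{remark}

For an untwisted algebra with the affine vertex marked, we have $N=1$, and $d$ is the dimension of the minimal nilpotent orbit of $\fg$. It equals $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number of $\fg$ \cite{Wang}. The proof above, applied to $V=Y/\lambda$, also gives $\dim[\fg,Y]\ge2h^\vee-2$ for every $Y\ne0$. We use this to describe the cases of equality, working over the algebraic closure of $\cF$.

\begin{proposition}\label{pr:pole}
Let the Lax pair of a symmetry have a pole at $\lambda=\alpha$, where $\alpha\ne0$ or $N=1$. Then the order is at least $2h^\vee-2$. Equality holds exactly when $\nu$ is polynomial, all finite poles of $V$ are simple and satisfy $\lambda^N=\alpha^N$, and the residue $Y$ at $\alpha$ satisfies $\dim[\fg,Y]=2h^\vee-2$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem, $\rank\cK$ is the sum of the contributions of the poles with different values of $\mu$. Each contribution is positive, by the first paragraph of the previous proof. At $\alpha$, any finite $\fg$-valued jet is the jet of some $M\in\fL_+$. Let $s$ and $l$ be the orders of the poles of $V$ and $\nu$ at $\alpha$.

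Suppose that $l\ge s$. The jets $M=(\lambda-\alpha)E$, $E\in\fg$, give poles of order $l$ whose leading coefficient is a fixed nonzero multiple of $E$. The contribution is then at least $\dim\fg>2h^\vee-2$.

Suppose that $s>l$, and let $Y$ be the leading coefficient of $V$. The jets $M=E$ give $\dim[\fg,Y]$ independent poles of order $s$. For $s=1$ this is the whole contribution. For $s\ge2$, the jets $M=(\lambda-\alpha)E$ give poles of order $s-1$ with coefficient $[E,Y]+\gamma E$, for a fixed scalar $\gamma$. This is not identically zero, so the contribution exceeds $\dim[\fg,Y]$.
\end{proof}

\section{Examples}\label{s:ex}

Throughout this section, symmetries are listed up to elementary ones. The scalar Lax operators that correspond to the marked diagrams are taken from \cite{DS}.

\subsection{Boussinesq and Gelfand--Dickey equations}

Let $\fg=\mathfrak{sl}_n$ and $N=1$, so that $h^\vee=n$. Take for $U$ the companion matrix of the equation $L\psi=\lambda\psi$, where $L=D^n+u_{n-2}D^{n-2}+\dots+u_0$. Then (\ref{eq}) with $a=\Lambda^k$, $n\nmid k$, is the equation $L_t=[(L^{k/n})_+,L]$.

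Write $\nu=\tilde P/P$, where $P$ is the common denominator of the Lax pair. The first row of $PV$ acts on eigenfunctions as a differential operator $B$. By Proposition \ref{pr:rank}, every symmetry satisfies
\[
 L_zP(L)=[B,L]+\tilde P(L).
\]
The Lax representation in \cite{A1} is the case $P=\lambda-\alpha$, $\tilde P=0$.

The centralizer of $Y$ in $\mathfrak{gl}_n$ has dimension $\sum n_i^2$. Here the $n_i$ are the column lengths of the Jordan diagrams of all eigenvalues, so $\sum n_i=n$. Hence $\dim[\fg,Y]=2n-2$ exactly when these lengths are $n-1$ and $1$. This means that
\[
 Y=\Psi\Phi-\frac{\delta}{n}I,\qquad \delta=\Phi\Psi,
\]
for a nonzero column $\Psi$ and a nonzero row $\Phi$.

By (\ref{poles}), $\delta$ is constant, and the factors can be normalized so that $\Psi_x=U(\alpha)\Psi$ and $\Phi_x=-\Phi U(\alpha)$, with similar equations in $t$. The first entry $\psi$ of $\Psi$ and the last entry $\varphi$ of $\Phi$ then solve $L\psi=\alpha\psi$ and $L^\dag\varphi=\alpha\varphi$. If $L\psi'=\lambda\psi'$ and $\Psi'$ is the corresponding column, then $(\Phi\Psi')_x=(\lambda-\alpha)\varphi\psi'$. So the first row of $V$ acts as $\psi D^{-1}\varphi$ plus a constant. Propositions \ref{pr:min} and \ref{pr:pole} give the following answer.

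\begin{proposition}
A non-elementary symmetry of a Gelfand--Dickey equation needs at least $2n-2$ nonlocal variables. The symmetries of order $2n-2$ are exactly the flows
\begin{equation}\label{GDz}
 L_z=[\psi D^{-1}\varphi,L],\qquad L\psi=\alpha\psi,\quad L^\dag\varphi=\alpha\varphi.
\end{equation}
\end{proposition}

For the Boussinesq equation we have $L=D^3+uD+v$ and $k=2$. Up to the factor $-3/2$, the flow (\ref{GDz}) is
\[
 u_z=2g_x,\quad v_z=g_{xx}+w_x,\qquad g=\varphi\psi,\quad w=\varphi\psi_x-\varphi_x\psi.
\]
The variables $g,g_x,w,w_x$ of \cite{A1} are local coordinates on the orbit. Thus the reduction to order four in \cite{A1} cannot be improved, and no other symmetry has this order. The remaining nonzero solutions $Y$ of the eighth-order linear system from \cite{A1} lie on orbits of dimension six.

\subsection{Sawada--Kotera and Kaup--Kupershmidt equations}

These equations correspond to the two vertices of the diagram $A_2^{(2)}$, with $k=5$. Here $\fg=\mathfrak{sl}_3$, $\fg^0\cong\mathfrak{sl}_2$ and $d=2$. A pole at $\alpha\ne0$ needs at least four variables, and four suffice by Propositions \ref{pr:orbit} and \ref{pr:pole}. In particular, one copy of the fourth-order system for $g,w$ can replace the pair of copies in \cite{A1}.

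A symmetry of order two can therefore have a pole only at $\lambda=0$. Let
\[
 \cD_{-s}=\lambda^{-s}(\gamma\lambda\partial_\lambda-\ad Y),\qquad Y\in\fg^{-s},
\]
be the most singular part of $\cD$. Here $\gamma=0$ unless $N$ divides $s$. The order is at least $\sum_{j=0}^{s-1}r_j$, where $r_j$ is the rank of $\cD_{-s}$ on $\fg^j\lambda^j$.

For KK we have $L=D^3+uD+\frac12u_x$, $N=2$ and $\fg^0=\mathfrak{so}_3$. The five-dimensional module $\fg^1$ consists of the traceless self-adjoint matrices. If $s$ is even, then $r_1\ge4$. If $s\ge3$ is odd, then $r_0+r_2\ge4$. So $s=1$, and $Y$ must commute with a nonzero skew-adjoint matrix.

The centralizer of a cyclic $Y$ consists of polynomials in $Y$, which are self-adjoint. Hence $Y$ is not cyclic, that is, it is a scalar plus a self-adjoint matrix of rank one. Conversely, such a matrix has a two-dimensional orbit. We get (\ref{GDz}) with $\alpha=0$ and $\varphi=\psi$, and we put $g=\psi^2$.

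For SK we have $L=D^3+uD$ and $N=4$. In terms of matrix units,
\[
 U=E_{12}-uE_{21}+\lambda(E_{23}+E_{31}),
\]
which corresponds to $L\psi=\lambda^2\psi$. The modules $\fg^1$ and $\fg^3$ are two-dimensional. The space $\fg^2$ is spanned by $J=\operatorname{diag}(1,1,-2)$, and $\ad J$ is invertible on $\fg^1\oplus\fg^3$. Consider the cases with $s\ge3$.
\begin{itemize}
\item If $s$ is odd, then $r_0+r_2=3$.
\item If $s\equiv2\pmod4$, then $r_1+r_3=4$.
\item If $4\mid s$, then $r_0+r_1\ge3$ for $Y\ne0$, and $r_1+r_2+r_3=5$ for $Y=0$.
\end{itemize}
Hence $s\le2$. In this case the image of $\cK$ lies in $\fg^3\lambda^{-1}$, so the order is two. Equations (\ref{poles}) give
\[
 V_-=\lambda^{-1}\bigl(g(E_{13}+E_{32})+g_x(E_{23}-E_{31})\bigr)-\tfrac13\delta\lambda^{-2}J,\qquad g_{xx}=-ug+\delta,
\]
with constant $\delta$. Then $V=V_-+gE_{21}$ gives $u_z=-3g_x$. After rescaling $z$, we obtain the following statement.

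\begin{proposition}
A non-elementary symmetry of the SK or KK equation needs at least two nonlocal variables. The symmetries of order two are exactly the degenerate negative flows of \cite{A1}, namely $u_z=g_x$ with
\[
 g_{xx}=-ug+\delta\quad(\mathrm{SK}),\qquad g_{xx}=\frac{3g_x^2}{4g}-ug+\delta\quad(\mathrm{KK}).
\]
\end{proposition}

\subsection{The DS-III system}

The system
\[
 u_t=u_{xxx}-6uu_x-6v_x,\qquad v_t=-2v_{xxx}+6uv_x
\]
has the Lax operator $L=(D^2-u)^2+v$. It corresponds to $\fg=\mathfrak{sp}_4$, $N=1$ and $k=3$, so $h^\vee=3$ and $d=4$.

If the semisimple part of $Y\in\mathfrak{sp}_4$ is nonzero, then the centralizer of $Y$ has dimension at most four, and the orbit has dimension at least six. The nonzero nilpotent orbits have dimensions $4$, $6$ and $8$, and the first consists of the matrices of rank one. In such a matrix $\Psi\Phi$, the row $\Phi$ is the symplectic dual of $\Psi$, up to a factor that can be absorbed. We get (\ref{GDz}) with $\varphi=\psi$.

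To compute this flow, put $X=(L\psi D^{-1}\psi)_+$, so that $L_z=-X-X^\dag$. Here
\[
 X=\psi^2D^3+7\psi\psi_xD^2+(9\psi\psi_{xx}+8\psi_x^2-2u\psi^2)D
   +5\psi\psi_{xxx}+10\psi_x\psi_{xx}-6u\psi\psi_x-2u_x\psi^2.
\]
Comparing the coefficients of $D^2$ and $D^0$ gives the answer.

\begin{proposition}
A non-elementary symmetry of DS-III needs at least four nonlocal variables. The symmetries of order four are exactly the flows
\begin{equation}\label{DS3z}
 u_z=4\psi\psi_x,\qquad v_z=2(\psi_x\psi_{xx}-\psi\psi_{xxx}+u_x\psi^2),
\end{equation}
where $L\psi=\alpha\psi$ and $\psi_t=4\psi_{xxx}-6u\psi_x-3u_x\psi$.
\end{proposition}

In the variables of \cite{A1} this is the case $g=\psi^2$, $w=0$, where the sixth-order system for $g,w$ degenerates and no longer determines $g$.

\section{Concluding remarks}

The order of a negative flow of a Drinfeld--Sokolov equation is the dimension of an orbit, so lowering the order amounts to choosing a smaller orbit. The argument needs only one equation of the hierarchy, and its dispersion law may have multiple or zero branches.

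We have not treated the modified equations, or the Krichever--Novikov reduction of DS-III considered in \cite{A1}. For the latter, the loop algebra would have to be replaced with an algebra of functions on an elliptic curve. When $N>1$, we have listed the symmetries of order exactly $d$ only for $A_2^{(2)}$. For the other diagrams, Proposition \ref{pr:rank} reduces this to a question about orbits of polar parts.

\end{document}
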